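# On the Accuracy of the IMM and Kim Filters for Markov Regime Switching Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The IMM and Kim filters replace an exponentially growing Gaussian mixture by a few Gaussians. This paper proves that both filters, unmodified, are asymptotically exact when the latent states are persistent. If the states have a memory of about $1/\varepsilon$ periods, the squared Hellinger distance between the true joint law of $n$ observations, regimes and states and the law defined by either filter is at most $Cn\varepsilon^2$. The likelihood, the smoothing distribution and the Bayesian posterior are therefore asymptotically correct when $n\varepsilon^2\to0$. This threshold is sharp, and no fixed higher order improves it. The GPB(1) filter can fail already at $n=1/\varepsilon$. When transitory hidden states are also present, an order proportional to $\log(1/\varepsilon)$ gives the same bound up to logarithms.

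**Keywords:** Markov switching models, Filtering, Smoothing, Likelihood approximation

**JEL Reference Number:** C11, C32

## 1 Introduction

State-space models with Markov regime switching are widely used to separate changes in policy from changes in shocks. Their exact likelihood is a mixture over all regime histories. Applied work therefore relies on filters that merge histories, chiefly the filter of Kim (1994) and the Interacting Multiple Model (IMM) filter of Blom and Bar-Shalom (1988). The resulting estimates and posterior odds are then treated as exact.

Hashimzade, Kirsanov, Kirsanova and Maih (2024), hereafter HKKM, compare the IMM and Generalised Pseudo-Bayesian (GPB) families by simulation. The canonical IMM filter runs one Kalman filter per regime. They find it as accurate as Kim's GPB(2) filter and all the higher orders they try, while GPB(1) is worse. They leave open whether this holds in other models. Their comparison also does not show how far any of these filters is from the exact one.

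The usual defence of merging is that the Kalman filter forgets old regimes. This does not help with trends, drifting coefficients and other persistent states. With a memory of $1/\varepsilon$ periods and $h$ regimes, it calls for about $h^{1/\varepsilon}$ histories.

This paper shows that $h$ histories suffice. It makes four contributions.

1. For general switching models, it gives an exact formula for the error of a merging filter, together with a simulation smoother (Proposition 1).
2. For persistent states, it bounds the error of the IMM filter, the Kim filter and every fixed higher order by $Cn\varepsilon^2$ (Theorem 1). Regimes may switch often, differ substantially and remain uncertain. Exactness of the posterior follows without identification conditions (Corollary 1).
3. With transitory hidden states as well, logarithmic order suffices (Theorem 2). The cost is then polynomial in the memory.
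4. In a scalar trend model, every fixed order fails when $n\varepsilon^2\to\infty$, and GPB(1) can fail at $n=1/\varepsilon$ (Theorem 3).

Earlier evidence on these filters is mostly numerical. Li and Bar-Shalom (1993) predict IMM performance by an approximate recursion. Kim and Kang (2019) find that the Kim filter and a particle filter give nearly identical likelihoods. A working paper by C. Li studies approximate maximum likelihood in a fixed model, with the retained history growing with the sample.

Small state innovations are a standard asymptotic device (Stock and Watson, 1998). In such limits, Goggin (1992), Müller and Petalas (2010) and Banerjee and Gurvich (2025) obtain nearly optimal procedures by applying Gaussian methods to likelihood scores. For static parameters, Opper (1998) argues that Gaussian moment matching is efficient, and Lee, Choi and Chae (2025) prove a Bernstein–von Mises theorem for sequential variational updates. None of these results covers the IMM or Kim filter at fixed order. The idea of balancing projection error against contraction of relative entropy, used below, is due to Boyen and Koller (1998).

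Section 2 describes the filters and the error formula. Section 3 proves the main bound, Section 4 shows that it is sharp, and Section 5 concludes.

## 2 Switching Filters and Smoothers

### 2.1 The Filtering Problem

Let $s_t\in\{1,\dots,h\}$ be the regime, $\alpha_t$ the state and $Y_t=(y_1,\dots,y_t)$ the data. Given the past, $s_t=j$ with probability $\pi(s_{t-1},j)>0$. Given also $s_t$, the pair $(y_t,\alpha_t)$ is Gaussian with mean affine in $\alpha_{t-1}$. The coefficients and covariances may depend on $t$, $s_t$ and $Y_{t-1}$. The initial state $\alpha_0\sim\mathcal N(a_0,P_0)$ is independent of the regimes. The covariances computed by the filters are assumed nonsingular, as they are in Sections 3 and 4.

Fix an order $N\ge1$ and let $k_t=(s_{t-N+1},\dots,s_t)$. The chain starts at date $1-N$ from a positive distribution. Write $\pi(k,l)$ for the transition probability between histories and $\phi(\cdot\,;a,P)$ for the Gaussian density.

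Accuracy is measured by total variation $\mathrm{TV}$, relative entropy $\mathrm{KL}$, and $\mathrm{Hel}^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Recall that $\mathrm{TV}\le\mathrm{Hel}\le\sqrt{\mathrm{KL}}$ and $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

### 2.2 Two Families of Filters

**Algorithm 1 (Filter of order $N$).**

**Step 0.** Let $\mu_0$ be the law of $k_0$, and set $(a_0^k,P_0^k)=(a_0,P_0)$.

**Step 1.** For each history $l$, compute
$$\hat\mu_t(l)=\sum_k\mu_t(k)\pi(k,l),\qquad w_t(k\mid l)=\frac{\mu_t(k)\pi(k,l)}{\hat\mu_t(l)}.$$
Let $(\hat a_t^l,\hat P_t^l)$ be the mean and covariance of $\sum_kw_t(k\mid l)\,\mathcal N(a_t^k,P_t^k)$.

**Step 2.** Apply one Kalman step to $(\hat a_t^l,\hat P_t^l)$ in the last regime of $l$. This gives $(a_{t+1}^l,P_{t+1}^l)$ and the predictive density $\Lambda_{t+1}(l)$ of $y_{t+1}$.

**Step 3.** Set $\lambda_{t+1}=\sum_l\hat\mu_t(l)\Lambda_{t+1}(l)$ and $\mu_{t+1}(l)=\hat\mu_t(l)\Lambda_{t+1}(l)/\lambda_{t+1}$.

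The reported likelihood is $\prod_t\lambda_t$. Order 1 is the canonical IMM filter and order 2 is the Kim filter. For $N\ge2$ the newest regime cancels from $w_t(k\mid l)$, so the algorithm describes both IMM($N$) and GPB($N$). GPB(1) is different: it merges with the weights $\mu_t(k)$ for every $l$.

Let $W_t$ be the stochastic matrix with entry $w_t(k\mid l)$ in row $l$ and column $k$. Steps 1 and 3 give
$$(W_{t-1}\cdots W_{t-L})(k_t,k_{t-L})\ \propto\ \mu_{t-L}(k_{t-L})\sum\prod_{u=t-L+1}^t\pi(s_{u-1},s_u)\Lambda_u(k_u).\tag{1}$$
The sum is over regime paths joining the two histories, and the constant depends only on the row.

### 2.3 Smoothing

Define the filter's densities after updating, before merging and after merging:
$$q_t(k,\alpha)=\mu_t(k)\phi(\alpha;a_t^k,P_t^k),\qquad \tilde q_t(l,\alpha)=\sum_k\pi(k,l)q_t(k,\alpha),$$
$$\hat q_t(l,\alpha)=\hat\mu_t(l)\phi(\alpha;\hat a_t^l,\hat P_t^l).$$
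Put $r_t=\tilde q_t/\hat q_t$. The next algorithm applies backward sampling (Carter and Kohn, 1994; Frühwirth-Schnatter, 1994) to these densities. Barber (2006) gives a related deterministic smoother.

**Algorithm 2 (Simulation smoother).**

**Step 0.** Draw $(k_n,\alpha_n)$ from $q_n$. Repeat Steps 1 and 2 for $t=n-1,\dots,0$, with $l=k_{t+1}$.

**Step 1.** Draw $\alpha_t$ from its Gaussian conditional law given $(l,y_{t+1},\alpha_{t+1})$, under the prior $\mathcal N(\hat a_t^l,\hat P_t^l)$.

**Step 2.** Draw $k_t=k$ with probability proportional to $w_t(k\mid l)\phi(\alpha_t;a_t^k,P_t^k)$.

Let $\mathbb P$ be the true law of the data, regimes and states up to date $n$. Let $\mathbb Q_N$ be the law under which $Y_n$ has density $\prod_t\lambda_t$ and the hidden path is drawn by Algorithm 2. Expectations are under $\mathbb P$ unless indicated.

**Proposition 1.** *For every model and every order,*
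$$\frac{d\mathbb P}{d\mathbb Q_N}=\prod_{t=0}^{n-1}r_t(k_{t+1},\alpha_t).\tag{2}$$
*For every stopping time $\tau$ of the data, the measure $d\mathbb Q^\tau=d\mathbb P/\prod_{t<\tau\wedge n}r_t$ is a probability.*

**Proof.** Suppose (2) holds at horizon $t$, as it does at horizon 0. Under $\mathbb Q_N$ at that horizon, $(k_t,\alpha_t)$ has density $q_t$ given $Y_t$. Draw the next regime from $\pi$. Then $(k_{t+1},\alpha_t)$ has density $\tilde q_t$, and the conditional law of $k_t$ is that of Step 2.

Division by $r_t$ changes $\tilde q_t$ into $\hat q_t$. It leaves the law of $Y_t$ and the conditional law of the remaining variables unchanged. Now draw $(y_{t+1},\alpha_{t+1})$ from the model. By Bayes' rule, $y_{t+1}$ has density $\lambda_{t+1}$, the pair $(k_{t+1},\alpha_{t+1})$ has conditional density $q_{t+1}$, and the conditional law of $\alpha_t$ is that of Step 1. This is $\mathbb Q_N$ at horizon $t+1$.

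Each division preserves mass conditionally on $Y_t$. Performing it only on $\{\tau>t\}$ proves the second claim. ∎

Multiplying the reported likelihood by the weight (2) of a simulated path therefore gives an unbiased estimate of the exact likelihood. Also, $\mathrm{KL}(\mathbb P\|\mathbb Q_N)=\mathbb E\sum_t\log r_t$ can be estimated by simulating the model, without computing the exact filter.

## 3 Validating the Filters

### 3.1 Model and Assumptions

Consider a persistent state $x_t$, in the role of $\alpha_t$:
$$y_t=d+\sqrt\varepsilon\,Zx_{t-1}+e_t,\tag{3}$$
$$x_t=(I+\varepsilon A)x_{t-1}+\sqrt\varepsilon\,(c+Be_t+\eta_t).\tag{4}$$
Given the past and $s_t$, the shocks $e_t\sim\mathcal N(0,H)$ and $\eta_t\sim\mathcal N(0,\Sigma)$ are independent. All of $d,Z,H,A,c,B,\Sigma$ may depend on $t$, $s_t$, $Y_{t-1}$ and $\varepsilon$. Fix $K\ge1$.

**Assumption 1.** $\pi(i,j)\ge1/K$ for all $i,j$.

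**Assumption 2.** The norms of $Z,H,H^{-1},A,c,B,\Sigma,P_0,P_0^{-1}$ are at most $K$.

**Assumption 3.** There are $Y_t$-measurable vectors $\hat x_t$ such that, for $t\le n$, the $L^{200}$ norms of $x_t-\hat x_t$, of $\sqrt\varepsilon\,x_t$ and of $d$ in each regime are at most $K$.

**Assumption 4.** Either (a) $\Sigma\succeq I/K$ always, or (b) $n\le K/\varepsilon$.

The state-space form in HKKM reduces to (3)–(4) when its transition matrices are $I+O(\varepsilon)$, its state intercepts and shock loadings are $O(\varepsilon)$, and its measurement noise is nonsingular. To see this, put $\alpha_t=\sqrt\varepsilon\,x_t$ and substitute the transition equation into the measurement equation. Rescaling the state does not affect the filters. The class also contains switching vector autoregressions with drifting intercepts, and switching regressions with drifting coefficients on bounded regressors.

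Assumption 3 asks only that *some* estimator track the state. The exponent 200 is not optimised. Suppose the coefficients depend only on the regime, $a_0$ is fixed, and $c$ has stationary mean zero. Then the assumption holds for a suitable $K$ in each of these cases:

- $n\varepsilon$ is bounded. Take $\hat x_t=0$.
- $A$ is common to all regimes and its eigenvalues have negative real parts. Take $\hat x_t=0$, for any $n$.
- $A=0$, $Z$ is common and has full column rank, and $n\le\varepsilon^{-2}$. Take $\hat x_t=\hat x_{t-1}+\sqrt\varepsilon Z'(y_t-\bar d-\sqrt\varepsilon Z\hat x_{t-1})$, where $\bar d$ is the stationary mean of $d$.

Indeed, a centred function of the regime is a bounded martingale difference plus a telescoping term. Burkholder's inequality then gives the moments, together with Gronwall's inequality in the first case.

### 3.2 Results

Below, $C$ denotes constants that depend only on $K$, $N$, $h$ and the dimensions, and $\varepsilon$ is small in terms of the same quantities.

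**Theorem 1.** *Under Assumptions 1–4, for every fixed order $N\ge1$,*
$$\mathrm{Hel}^2(\mathbb P,\mathbb Q_N)\le Cn\varepsilon^2.$$

In the local-to-unity case $\varepsilon=1/n$, the total variation error for the entire sample and hidden path is $O(n^{-1/2})$.

**Corollary 1.** *Let the model depend on a parameter $\psi$ with any proper prior, and let the assumptions hold with the same $K$ and $\varepsilon$ for all $\psi$. Let $\Pi$ be the exact joint posterior of $\psi$ and the hidden path, and $\mathcal L$ the exact marginal likelihood. Let $\Pi_N$ and $\mathcal L_N$ be their counterparts from Algorithms 1 and 2. For data drawn from the prior predictive law,*
$$\mathbb E\,\mathrm{TV}(\Pi,\Pi_N)+\mathbb E\,|\mathcal L_N/\mathcal L-1|\le C\varepsilon\sqrt n.$$

**Proof.** Integrating Theorem 1 over the prior shows that the two joint laws of $\psi$, data and path are within $C\varepsilon\sqrt n$ in total variation. Each term on the left is at most twice that distance. ∎

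A point prior gives the corresponding statement at a fixed parameter.

The rate has a simple interpretation. Each merge preserves two moments and discards a third cumulant of size $\varepsilon^{3/2}$. Over one memory span these errors add up to $\sqrt\varepsilon$, which costs $\varepsilon$ in relative entropy. The sample contains $n\varepsilon$ such spans.

### 3.3 Preliminaries

**Lemma 1 (one merge).** *Let $\sum_iw_i\,\mathcal N(a_i,P_i)$ have mean $a$ and covariance $P$, and let $r(x)$ be its density divided by $\phi(x;a,P)$. Put*
$$\beta_i=P^{-1/2}(a_i-a),\qquad E_i=P^{-1/2}P_iP^{-1/2}-I,\qquad\omega=P^{-1/2}(x-a).$$
*If $|\beta_i|\le\delta\le1/2$ and $\|E_i\|\le\delta^2$ for all $i$, then*
$$|\log r(x)|\le C\min\{\delta(1+|\omega|)^2,\ \delta^3(1+|\omega|)^6\}.$$

**Proof.** The log ratio of the $i$th component to $\phi(x;a,P)$ is
$$\ell_i=\beta_i'\omega+\tfrac12(\omega'E_i\omega-\operatorname{tr}E_i-|\beta_i|^2)+O(\delta^3(1+|\omega|)^2).$$
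This gives the first bound, which implies the second when $\delta(1+|\omega|)^2\ge1$. Otherwise $r\ge1/C$ and
$$e^{\ell_i}=1+\beta_i'\omega+\tfrac12\operatorname{tr}\big[(E_i+\beta_i\beta_i')(\omega\omega'-I)\big]+O(\delta^3(1+|\omega|)^6).$$
Moment matching means $\sum w_i\beta_i=0$ and $\sum w_i(E_i+\beta_i\beta_i')=0$. Averaging over $i$ finishes the proof. ∎

Define the following functions of the data:
$$\Delta_t=\max_{k,k'}|a_t^k-a_t^{k'}|,\qquad\Gamma_t=\max_{k,k'}\|P_t^k-P_t^{k'}\|,$$
$$b_t=1+\max_k\big(|a_t^k-\hat x_t|+\|P_t^k\|^{1/2}\big),\qquad\sigma_t=1+\mathbb E\big[|x_t-\hat x_t|^{12}\mid Y_t\big]^{1/12},$$
$$\xi_t=1+\max_j|y_t-d_t(j)|+\sqrt\varepsilon\,|\hat x_{t-1}|,\qquad\zeta_t=\max_{u\le t}\rho^{(t-u)/4}\xi_u.$$
Here $d_t(j)$ is the intercept in regime $j$, $\xi_0=1$, and $\rho=(1-1/(2K))^{1/N}$. By Assumption 3, $\sigma_t$, $\xi_t$ and $\zeta_t$ have bounded $L^{200}$ norms. Note that $|\hat a_t^l-\hat x_t|\le b_t$ and $\|\hat P_t^l\|\le b_t^2$.

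The next lemma shows that merging keeps the components close together, even though the Kalman filters forget slowly.

**Lemma 2 (spread).** *(i) For $t\le n$, all $P_t^k$ and $\hat P_t^l$ are at least $I/C$.*

*(ii) Let $10\le M\le\varepsilon^{-1/100}$. If $\xi_u\le M$ for $u\le t$ and $b_u\le M^2$ for $u<t$, then*
$$\Delta_t+\sqrt{\Gamma_t}\le C\sqrt\varepsilon\,\min\{M^5,\ b_t^2\zeta_t\}.$$

**Proof.** Put $T=I+\varepsilon(A-BZ)$. The Kalman step maps $(\hat a,\hat P)$ to
$$a=T\big[\hat a+\sqrt\varepsilon\hat PZ'(H+\varepsilon Z\hat PZ')^{-1}(y-d-\sqrt\varepsilon Z\hat a)\big]+\sqrt\varepsilon\,(c+B(y-d)),$$
$$P=T(\hat P^{-1}+\varepsilon Z'H^{-1}Z)^{-1}T'+\varepsilon\Sigma.$$
If $\hat P\succeq pI$ with $p\le1$, then $P\succeq(1-C\varepsilon)pI+\varepsilon\Sigma$. Merging preserves a common lower bound. Either part of Assumption 4 now gives (i).

Under the hypotheses of (ii), the same formulas give, at dates $u\le t$,
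$$|a-\hat a|\le C\sqrt\varepsilon\,(1+\|\hat P\|)\xi_u,\qquad\|P-\hat P\|\le C\varepsilon(1+\|\hat P\|)^2.\tag{5}$$
Moreover,
$$\Lambda_u(l)=\phi(y_u;d+\sqrt\varepsilon Z\hat x_{u-1},H)\,\big(1+O(\sqrt\varepsilon M^3)\big),$$
and the first factor depends only on the last regime of $l$. Apply (1) with $L=N$. The product there depends on the earlier history only through one transition probability and a factor $1+o(1)$. So every row of $W_{u-1}\cdots W_{u-N}$ dominates $\mu_{u-N}/(2K)$. This matrix therefore shrinks the diameter of any family of vectors indexed by histories by the factor $\rho^N$.

The means at date $u$ are the $W_{u-1}$-averages of the previous means plus the increments (5). The same holds for the covariances, with an additional term of norm at most $\Delta_{u-1}^2$ from merging. With $\hat p_u=1+\max_l\|\hat P_u^l\|$, we obtain
$$\Delta_t\le C\sqrt\varepsilon\sum_{u=1}^t\rho^{t-u}\hat p_{u-1}\xi_u,\qquad\Gamma_t\le C\sum_{u=1}^t\rho^{t-u}\big(\varepsilon\hat p_{u-1}^2+\Delta_{u-1}^2\big),\tag{6}$$
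and likewise at earlier dates. Since $\hat p_{u-1}\le2M^4$, this proves the bound $C\sqrt\varepsilon M^5$.

That bound and (5) show that covariances at consecutive dates differ by $o(1)$. Hence $\hat p_{u-1}\le(t-u+3)b_t^2$. Substitute this and $\xi_u\le\rho^{-(t-u)/4}\zeta_t$ into (6) to get the second bound. ∎

Given $Y_t$, let $p_t$ be the exact law of $(k_t,x_t)$ and $\tilde p_t$ the exact law of $(k_{t+1},x_t)$. Define
$$D_t=\mathrm{KL}(p_t\|q_t),\qquad m_t=\int\log r_t\,d\tilde p_t,\qquad J_t=\sum_l\tilde p_t(l)\,\mathrm{KL}\big(\tilde p_t(\cdot\mid l)\,\|\,\mathcal N(\hat a_t^l,\hat P_t^l)\big).$$
Thus $D_0=0$, and $m_t$ is the cost of the merge at date $t$.

We use one known inequality. Suppose $\Gamma\succeq\gamma P$. Adding independent $\mathcal N(0,\Gamma)$ noise to both a law $p$ and $\mathcal N(a,P)$ divides $\mathrm{KL}(p\|\mathcal N(a,P))$ by at least $1+\gamma$. After standardisation, this is entropy decay along the Ornstein–Uhlenbeck semigroup (Gross, 1975; Bakry, Gentil and Ledoux, 2014, Chapter 5).

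**Lemma 3 (entropy).** *We have $J_t\le D_t+m_t$ and*
$$\mathbb E[D_{t+1}\mid Y_t]\le D_t+m_t-\gamma_tJ_t,$$
*where $\gamma_t=\varepsilon/(Cb_t^2)$ in case (a) of Assumption 4 and $\gamma_t=0$ in case (b).*

**Proof.** A common Markov kernel cannot increase relative entropy, so $\mathrm{KL}(\tilde p_t\|\tilde q_t)\le D_t$. Hence $\mathrm{KL}(\tilde p_t\|\hat q_t)\le D_t+m_t$. By the chain rule, the left side is $J_t$ plus the divergence between the laws of $k_{t+1}$. This proves the first claim.

For each history, pass both conditional laws through the model's kernel $x_t\mapsto(y_{t+1},x_{t+1})$. By the chain rule again, the resulting joint divergence is at least $\mathbb E[D_{t+1}\mid Y_t]$. This settles case (b).

In case (a), an invertible affine change of output writes the kernel as
$$x\mapsto Rx+\mathcal N(0,\Omega_0),\qquad R=\begin{pmatrix}\sqrt\varepsilon Z\\ T\end{pmatrix},\qquad\Omega_0=\operatorname{diag}(H,\varepsilon\Sigma).$$
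Since $\|\Omega_0^{-1/2}R\|^2\le C/\varepsilon$, we have $\Omega_0\succeq(\varepsilon/C)RR'$. The kernel therefore consists of adding $\mathcal N(0,\varepsilon I/C)$ noise to $x$ and then applying another kernel. As $\|\hat P_t^l\|\le b_t^2$, the inequality quoted above reduces each conditional divergence by the fraction $\gamma_t$. ∎

**Lemma 4 (size).** *Under the hypotheses of Lemma 2(ii), if $\min(D_t,J_t)\le1/8$, then $b_t\le9\sigma_t$.*

**Proof.** The exact law of $x_t$ gives mass at least $3/4$ to the ball of radius $2\sigma_t$ around $\hat x_t$. By Pinsker's inequality, some mixture of the filter's Gaussians, merged or unmerged, gives the ball mass at least $1/2$. So does one of these Gaussians, say $\mathcal N(a,P)$. Its mean must lie in the ball, and projecting on the leading eigenvector of $P$ gives $\|P\|^{1/2}\le4\sigma_t$. By Lemma 2, every component has mean and covariance within 1 of $(a,P)$. Hence $b_t\le3+6\sigma_t$. ∎

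### 3.4 Proof of Theorem 1

Put $M=\varepsilon^{-1/100}$. Let $\tau$ be the first date at which $\max(\xi_t,\sigma_t)>M$ or $b_t>M^2$.

**Step 1. The cost of a merge.** Let $t<\tau$. By Lemma 2, Lemma 1 applies to each merge with $\delta=C\sqrt\varepsilon\,b_t^2\zeta_t\le1/2$. Its standardised variable satisfies $|\omega|\le C(|x-\hat x_t|+b_t)$.

Let $g(l,x)=\tilde p_t(l)\phi(x;\hat a_t^l,\hat P_t^l)$. Then $\mathrm{KL}(\tilde p_t\|g)=J_t$, and $\int g\log r_t\le0$ by Jensen's inequality. By Cauchy–Schwarz,
$$m_t\le\int(\tilde p_t-g)\log r_t\le\mathrm{Hel}(\tilde p_t,g)\Big(2\int(\tilde p_t+g)\log^2r_t\Big)^{1/2}\le C\delta^3(\sigma_t+b_t)^6\sqrt{J_t}.\tag{7}$$
Use Lemma 4 when $J_t\le1/8$, and the definition of $\tau$ otherwise. Writing $m_t^+=\max(m_t,0)$, we get
$$m_t^+\le\begin{cases}C\varepsilon^{3/2}\zeta_t^3\sigma_t^{12}\sqrt{J_t},&J_t\le1/8,\\ C\varepsilon^{3/2}M^{27}J_t,&J_t>1/8.\end{cases}\tag{8}$$

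**Step 2. The total cost.** Let $\mathcal S=\sum_{t<n}\mathbb E[m_t^+;\,t<\tau]$. This is finite, because Lemma 1 bounds $|m_t|$ uniformly on $\{t<\tau\}$. Summing Lemma 3 gives, for every $t\le n$,
$$\mathbb ED_{\tau\wedge t}+\sum_{u<t}\mathbb E[\gamma_uJ_u;\,u<\tau]\le\mathcal S.\tag{9}$$

Consider case (a). In the first line of (8), $\gamma_t\ge\varepsilon/(C\sigma_t^2)$. In the second, $\gamma_t\ge\varepsilon/(CM^4)$ and $\sqrt\varepsilon M^{31}\to0$. In both,
$$m_t^+\le\tfrac12\gamma_tJ_t+C\varepsilon^2\zeta_t^6\sigma_t^{26}.$$
By (9), $\mathcal S\le\mathcal S/2+Cn\varepsilon^2$.

In case (b), Lemma 3 and (9) give $\mathbb E[J_t;\,t<\tau]\le2\mathcal S$. By (8) and Cauchy–Schwarz,
$$\mathcal S\le Cn\varepsilon^{3/2}\sqrt{\mathcal S}+Cn\varepsilon^{3/2}M^{27}\mathcal S.$$
The last coefficient tends to zero because $n\le K/\varepsilon$, so $\mathcal S\le Cn^2\varepsilon^3$.

In both cases, $\mathcal S\le Cn\varepsilon^2$.

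**Step 3. Removing the stopping time.** At each date, $\max(\xi_t,\sigma_t)>M$ has probability at most $CM^{-200}=C\varepsilon^2$. If this does not happen at $\tau$, then $b_\tau>M^2>9\sigma_\tau$, and Lemma 4 gives $D_\tau>1/8$. By (9),
$$\mathbb P(\tau<n)\le Cn\varepsilon^2+8\mathcal S.$$

Proposition 1 gives
$$\mathrm{Hel}^2(\mathbb P,\mathbb Q^\tau)\le\mathrm{KL}(\mathbb P\|\mathbb Q^\tau)=\sum_{t<n}\mathbb E[m_t;\,t<\tau]\le\mathcal S.$$
The probabilities $\mathbb Q_N$ and $\mathbb Q^\tau$ agree on $\{\tau\ge n\}$. Using $q\le2p+2(\sqrt p-\sqrt q)^2$, we find
$$\mathbb Q_N(\tau<n)=\mathbb Q^\tau(\tau<n)\le2\mathbb P(\tau<n)+2\mathcal S.$$
Therefore
$$\mathrm{Hel}^2(\mathbb P,\mathbb Q_N)\le\mathcal S+\mathbb P(\tau<n)+\mathbb Q_N(\tau<n)\le Cn\varepsilon^2.\qquad∎$$

### 3.5 Transitory States

Now add a hidden component $z_t$ of ordinary size, such as a business cycle factor. Keep (4) and replace (3) by
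$$y_t=d+\sqrt\varepsilon Zx_{t-1}+Gz_t+e_t,\qquad z_t=f+Fz_{t-1}+\nu_t,$$
where $\nu_t\sim\mathcal N(0,\Omega)$ is a further independent shock. The filter runs on $\alpha_t=(x_t,z_t)$.

Consider the Kalman step for $z$ alone, with $Z=0$, starting from covariance $V$. Let $\mathcal R(V)$ be the updated covariance, $\mathcal K(V)$ the gain, and $\Phi(V)=(I-\mathcal K(V)G)F$.

**Assumption 5.** The coefficients $d,G,H,f,F,\Omega$ depend only on the regime and $\varepsilon$. They and $\mathbb Ez_0$ have norm at most $K$. The vectors $x_0$ and $z_0$ are independent, and $\mathbb E\exp(|x_t|^2/K)\le K$ for $t\le n$. For some $\rho\in(0,1)$ and $I/K\preceq V_-\preceq V_+\preceq KI$, with $\mathcal V=\{V:V_-\preceq V\preceq V_+\}$:

1. $\operatorname{Var}(z_0)$ and every $\mathcal R(V)$ with $V\in\mathcal V$ lie between $V_-+I/K$ and $V_+-I/K$.
2. Along any regime sequence and any covariance recursion started in $\mathcal V$, products of $j$ consecutive matrices $F$, or of $j$ consecutive matrices $\Phi$, have norm at most $K\rho^j$.

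Conditions 1 and 2 say that the transitory block and its Kalman filter are stable. They hold, for example, for fixed coefficients with $\|F\|<1$ and $\Omega\succ0$ in each regime, because $\Phi V\Phi'+\mathcal R(0)\preceq\mathcal R(V)\preceq FVF'+\Omega$.

**Theorem 2.** *Let Assumptions 1, 2, 4 and 5 hold, with $\Omega\succeq I/K$ also required in case (a). There is $c_0$, depending only on $\rho$, such that for each fixed $c_1\ge c_0$ the order $N=\lceil c_1\log(1/\varepsilon)\rceil$ satisfies*
$$\mathrm{Hel}^2(\mathbb P,\mathbb Q_N)\le Cn\varepsilon^2\big(\log(1/\varepsilon)\big)^C.$$
*Here $C$ depends only on $K$, $\rho$, $c_1$, $h$ and the dimensions.*

The proof is in the Appendix, and Corollary 1 extends with the same logarithmic factor. The order must grow in general. With $Z=0$ and fixed transitory coefficients, the data do not depend on $\varepsilon$, so a fixed order succeeds only if it is already exact for the transitory block.

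## 4 Application to a Trend Model

Consider the scalar model
$$y_t=\sqrt\varepsilon\,x_{t-1}+e_t,\qquad x_t=(1-\varepsilon)x_{t-1}+\sqrt\varepsilon\,(c(s_t)+\eta_t).\tag{10}$$
The variables $x_0,e_t,\eta_t$ are independent standard normals. The regime chain is fixed and stationary, with $\mathbb Ec(s_t)=0$ and $\mathbb Ec(s_t)^2=1$. Assumptions 1–4 hold for every $n$. A superscript $Y$ denotes the law of the data alone.

**Theorem 3.** *In model (10), let $\varepsilon\to0$.*

*(a) Suppose the regimes are independent over time and $\mathbb Ec(s_t)^3\ne0$. For every fixed $N$,*
$$\mathrm{TV}(\mathbb P^Y,\mathbb Q_N^Y)\to\begin{cases}0,&n\varepsilon^2\to0,\\1,&n\varepsilon^2\to\infty.\end{cases}$$
*Nevertheless, $\mathrm{TV}(\mathbb Q_N^Y,\mathbb Q_1^Y)\to0$ whenever $n\le\varepsilon^{-5/2}$.*

*(b) Suppose $h=2$ and $\pi(1,1)=\pi(2,2)>1/2$, and let $n=\lceil1/\varepsilon\rceil$. The law of the data defined by GPB(1) stays bounded away from $\mathbb P^Y$ in total variation. For the IMM filter the distance is $O(\sqrt\varepsilon)$.*

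**Proof.** The upper bounds on the distance to $\mathbb P^Y$ follow from Theorem 1. Let $\mathbb G$ be the law of the data when $c(s_t)$ is replaced by independent standard normals.

**Step 1. The data can be distinguished from $\mathbb G$.** Split the sample into blocks of length $\ell=\lceil1/\varepsilon\rceil$, and let $S_j=\sqrt\varepsilon\sum_{t\in\text{block }j}y_t$. Under both laws, $S_j$ has mean zero and bounded moments of every order. The coefficient of $c(s_u)$ in $S_j$ is
$$\omega_{ju}=\varepsilon^{3/2}\sum_{t\in\text{block }j,\ t>u}(1-\varepsilon)^{t-1-u}\ge0.$$
It is at least $\sqrt\varepsilon/C$ for $u$ in the first half of the block.

In case (a), $\mathbb ES_j^3=\mathbb Ec(s_t)^3\sum_u\omega_{ju}^3$. This has constant sign and modulus at least $\sqrt\varepsilon/C$, whereas $\mathbb E_{\mathbb G}S_j^3=0$. For $i<j$, $S_j$ is the sum of $O(e^{-(j-i)})\,x_{i\ell}$ and a term independent of everything up to date $i\ell$. So $|\operatorname{Cov}(S_i^3,S_j^3)|\le Ce^{-(j-i)}$ under both laws.

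Thus $\sum_jS_j^3$ has standard deviation $O(\sqrt{n\varepsilon})$ under both laws, and its two means differ by at least $n\varepsilon^{3/2}/C$. By Chebyshev's inequality, $\mathrm{TV}(\mathbb P^Y,\mathbb G)\to1$ if $n\varepsilon^2\to\infty$.

**Step 2. Every fixed order is close to $\mathbb G$ in case (a).** Let $n\le\varepsilon^{-5/2}$ and $M=\log(1/\varepsilon)$. Write $O^*(\cdot)$ for a bound up to a factor $CM^C$. Let $(a_t^*,P_t^*)$ be the Kalman filter for $\mathbb G$, with innovations $v_t^*$. Let $(\bar a_t,\bar P_t)$ be the mean and variance of $x_t$ under $q_t$, which are the same under $\hat q_t$.

Work under $\mathbb G$, and stop at the first date $\tau$ with $|y_t|+|a_t^*|>M-1$. Gaussian tails give $\mathbb G(\tau\le n)\to0$.

Take $\hat x_t=0$, and suppose $t+1<\tau$ and $b_u\le M^2$ for $u\le t$. By Lemmas 1 and 2, the $x$-marginal of $\hat q_t$ is $\phi(x;\bar a_t,\bar P_t)\,r$, where
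$$|r-1|\le C\delta^3(1+|\omega|)^6e^{C\delta(1+|\omega|)^2},\qquad\delta=O^*(\sqrt\varepsilon).$$
Under the standard normal law of $\omega$, the function $r-1$ is orthogonal to $1$, $\omega$ and $\omega^2$.

As a function of $\omega$, the likelihood of $y_{t+1}$ is proportional to $\exp(\chi v\omega-\chi^2\omega^2/2)$, where $\chi=(\varepsilon\bar P_t)^{1/2}=O^*(\sqrt\varepsilon)$ and $v=y_{t+1}-\sqrt\varepsilon\bar a_t=O^*(1)$. By Taylor expansion and orthogonality, $r-1$ contributes $O^*(\varepsilon^{3-i/2})$ to the integral of $\omega^i$ against this likelihood, for $i=0,1,2$. The new regime is independent of $(x_t,y_{t+1})$ under the filter. With $\kappa(P)=P/(1+\varepsilon P)$, it follows that
$$\lambda_{t+1}=\phi(y_{t+1};\sqrt\varepsilon\bar a_t,1+\varepsilon\bar P_t)\,\big(1+O^*(\varepsilon^3)\big),\tag{11}$$
$$\bar a_{t+1}=(1-\varepsilon)\big(\bar a_t+\sqrt\varepsilon\,\kappa(\bar P_t)v\big)+O^*(\varepsilon^{5/2}),$$
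$$\bar P_{t+1}=(1-\varepsilon)^2\kappa(\bar P_t)+2\varepsilon+O^*(\varepsilon^2).$$

The Kalman filter obeys these equations without errors. Since $\kappa$ is 1-Lipschitz, $\bar P_t-P_t^*=O^*(\varepsilon)$. The difference $g_t=\bar a_t-a_t^*$ satisfies
$$g_{t+1}=(1-\varepsilon)\big[(1-\varepsilon\kappa(\bar P_t))g_t+\sqrt\varepsilon\,(\kappa(\bar P_t)-\kappa(P_t^*))v_{t+1}^*\big]+O^*(\varepsilon^{5/2}).$$
Summing absolute values gives $g_{t+1}=O^*(\sqrt\varepsilon)$. Together with Lemma 2 this yields $b_{t+1}\le M^2$, so the estimates hold by induction until $\tau$.

Since $v_{t+1}^*$ has conditional mean zero,
$$\mathbb E_{\mathbb G}[g_{t+1}^2;\,t+1<\tau]\le(1-\varepsilon)\,\mathbb E_{\mathbb G}[g_t^2;\,t<\tau]+O^*(\varepsilon^3).$$
These expectations are therefore $O^*(\varepsilon^2)$.

The log ratio of the normal density in (11) to the predictive density of $\mathbb G$ has conditional mean and variance $O(\varepsilon g_t^2)+O^*(\varepsilon^4)$. The stopped sum of these log ratios thus has expected absolute compensator and martingale variance $O^*(n\varepsilon^3)\to0$. The errors in (11) also sum to $O^*(n\varepsilon^3)$. Hence $d\mathbb Q_N^Y/d\mathbb G\to1$ in $\mathbb G$-probability, and $\mathrm{TV}(\mathbb Q_N^Y,\mathbb G)\to0$.

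Together with Step 1, this proves (a) for $n\le\varepsilon^{-5/2}$. The distance between the laws of the data is nondecreasing in $n$, which covers larger samples.

**Step 3. GPB(1).** In case (b), GPB(1) starts both Kalman steps from the same Gaussian. Their predictive densities coincide, so the regime probabilities remain $(1/2,1/2)$ and each merge adds $\varepsilon$ to the variance. Its likelihood is therefore exactly that of $\mathbb G$. With $\varrho=2\pi(1,1)-1>0$,
$$\mathbb ES_1^2-\mathbb E_{\mathbb G}S_1^2=\sum_{u\ne u'}\omega_{1u}\omega_{1u'}\varrho^{|u-u'|}\ge1/C.$$
Since fourth moments are bounded, the left side is at most $C\,\mathrm{TV}(\mathbb P^Y,\mathbb G)^{1/2}$. ∎

Part (b) shows what GPB(1) loses. It erases the covariance between the state and the regime, which the IMM filter keeps in its $h$ separate means. Part (a) shows that filters of different orders can agree while all of them are wrong. Agreement between orders is therefore not a sufficient check of accuracy.

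## 5 Conclusions

For persistent latent states, the canonical IMM filter gives an asymptotically exact likelihood, smoother and posterior when $n\varepsilon^2\to0$. The Kim filter and every fixed higher order have the same worst-case threshold, while GPB(1) can fail much earlier. This matches the ranking that HKKM found by simulation. Longer histories are needed for transitory hidden dynamics, and logarithmic length is then enough.

The constants in these bounds are not explicit, and no claim is made that the DSGE model of HKKM satisfies the assumptions. Diffuse initial covariances are not covered, although an unknown initial level can be treated as a parameter in Corollary 1. For a particular calibration with nonsingular filter covariances, Proposition 1 allows the error to be measured directly.

## References

Bakry, D., I. Gentil and M. Ledoux (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.

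Banerjee, I. and I. Gurvich (2025). Goggin's corrected Kalman filter: Guarantees and filtering regimes. arXiv:2502.14053.

Barber, D. (2006). Expectation correction for smoothed inference in switching linear dynamical systems. *Journal of Machine Learning Research* 7.

Blom, H. A. P. and Y. Bar-Shalom (1988). The interacting multiple model algorithm for systems with Markovian switching coefficients. *IEEE Transactions on Automatic Control* 33, 780–783.

Boyen, X. and D. Koller (1998). Tractable inference for complex stochastic processes. *Uncertainty in Artificial Intelligence* 14.

Carter, C. K. and R. Kohn (1994). On Gibbs sampling for state space models. *Biometrika* 81.

Frühwirth-Schnatter, S. (1994). Data augmentation and dynamic linear models. *Journal of Time Series Analysis* 15.

Goggin, E. M. (1992). Convergence of filters with applications to the Kalman–Bucy case. *IEEE Transactions on Information Theory* 38.

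Gross, L. (1975). Logarithmic Sobolev inequalities. *American Journal of Mathematics* 97.

Hashimzade, N., O. Kirsanov, T. Kirsanova and J. Maih (2024). On Bayesian filtering for Markov regime switching models. arXiv:2402.08051.

Kim, C.-J. (1994). Dynamic linear models with Markov-switching. *Journal of Econometrics* 60.

Kim, Y. M. and K. H. Kang (2019). Likelihood inference for dynamic linear models with Markov switching parameters: On the efficiency of the Kim filter. *Econometric Reviews* 38, 1109–1130.

Lee, J., J. Choi and M. Chae (2025). Online Bernstein–von Mises theorem. arXiv:2504.05661.

Li, C. Asymptotic properties of approximated maximum likelihood estimator in Markov-switching state-space models. Working paper.

Li, X. R. and Y. Bar-Shalom (1993). Performance prediction of the interacting multiple model algorithm. *IEEE Transactions on Aerospace and Electronic Systems* 29.

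Müller, U. K. and P.-E. Petalas (2010). Efficient estimation of the parameter path in unstable time series models. *Review of Economic Studies* 77, 1508–1539.

Opper, M. (1998). A Bayesian approach to on-line learning. In D. Saad (ed.), *On-line Learning in Neural Networks*. Cambridge University Press.

Stock, J. H. and M. W. Watson (1998). Median unbiased estimation of coefficient variance in a time-varying parameter model. *Journal of the American Statistical Association* 93.

## Appendix: Proof of Theorem 2

Put $M=\log(1/\varepsilon)$ and $L=\lceil M^2\rceil$, so that $N=O(M)$ and $L\ge2N$. Choose $c_0$ so that $\rho^{N-1}\le\varepsilon$. Again $O^*$ hides a factor $CM^C$. Write the mean and covariance of a component as
$$\begin{pmatrix}a_x\\a_z\end{pmatrix},\qquad\begin{pmatrix}U&X'\\X&V\end{pmatrix}.$$
The covariances are always nonsingular, because $P_0$, $H$, $T$ and $FF'+\Omega$ are. Redefine
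$$\xi_t=1+|y_t|,\qquad\sigma_t=1+\mathbb E[|\alpha_t|^{12}\mid Y_t]^{1/12},\qquad b_t=1+\max_k(|a_x|+\|U\|^{1/2}).$$
Define $\zeta_t$ as before, with $\rho$ from Assumption 5.

Call date $t$ *regular* if $\sigma_t\le M$ and $\sum_{(t-L)^+<u\le t}\xi_u^2\le C_0L$. For large $C_0$, a date is irregular with probability $O(e^{-M^2/C})=O(\varepsilon^2)$. Indeed, $\alpha_t$ and hence $\sigma_t$ have sub-Gaussian tails. Also, given the regimes, the variables $y_u-\sqrt\varepsilon Zx_{u-1}$ are jointly Gaussian, with bounded means and a covariance matrix of bounded operator norm.

**Lemma 5.** *Suppose all dates up to $t$ are regular and $b_u\le M^2$ for $u<t$. Then at date $t$:*

*(i) Every component has covariance at least $I/C$ and $a_z=O^*(1)$.*

*(ii) Any two components have $a_x$ within $O^*(\sqrt\varepsilon)$ and $U$ within $O^*(\varepsilon)$.*

*(iii) Components that are merged together have means within $O^*(\sqrt\varepsilon)$ and covariances within $O^*(\varepsilon)$.*

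**Proof.** Let $\theta=\sqrt\varepsilon M^\kappa$, where the constant $\kappa$ is chosen at the end. Assume inductively that at all dates before $t$:

- each $V$ lies between $V_-+I/(2K)$ and $V_+-I/(2K)$;
- $\|X\|\le\theta$ and $|a_z|\le M^2$;
- means that are merged together differ by at most $\theta$.

This holds at date 0. Merging then adds at most $\theta^2$ to the averaged covariance, so $\hat V\in\mathcal V$.

In the Kalman step, write $V^\circ=F\hat VF'+\Omega$. The observation has covariance $H+GV^\circ G'+O^*(\theta^2)$. Its covariance with the new $z$ is $V^\circ G'+O(\theta^2)$, and with the old $x$ it is $\hat X'F'G'+\sqrt\varepsilon\hat UZ'$. Also,
$$x_u=Tx_{u-1}+\sqrt\varepsilon\,\big(c+B(y_u-d-Gz_u)+\eta_u\big).$$
Gaussian conditioning therefore gives
$$V=\mathcal R+O^*(\theta^2),\tag{A1}$$
$$a_z=\Phi\hat a_z+(I-\mathcal KG)f+\mathcal K(y-d)+O^*(\sqrt\varepsilon),\tag{A2}$$
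$$X=\Phi\hat X-\sqrt\varepsilon\,(\mathcal KZ\hat U+\mathcal RG'B')+O^*(\theta^2),\tag{A3}$$
$$a_x=\hat a_x+O^*(\|\hat X\|+\sqrt\varepsilon),\qquad U=\hat U+O^*(\theta^2).\tag{A4}$$
Here $\mathcal R,\mathcal K,\Phi$ are evaluated at $\hat V$. They are bounded and Lipschitz on $\mathcal V$. In these bounds and in Steps 1–5, the hidden powers of $M$ do not depend on $\kappa$, once $\varepsilon$ is small.

**Step 1. Transitory covariances.** Fix regimes $s_{u+1},\dots,s_{u+j}$, with $j\le N$ and $u+j\le t$. Let $\mathcal C_i$ be the set of components at date $u+i$ whose histories end in $s_{u+1},\dots,s_{u+i}$. Thus $\mathcal C_0$ contains all components at date $u$, and each member of $\mathcal C_i$ is computed by merging members of $\mathcal C_{i-1}$.

Let $V_i^\pm$ be the exact covariance recursions along these regimes, started at $V_\pm$. The map $\mathcal R$ is monotone. It satisfies $\mathcal R(aV)\preceq a\mathcal R(V)$ for $a\ge1$, and the reverse inequality for $a\le1$. By (A1) and induction, the covariances $V$ in $\mathcal C_i$ and their merges lie between $(1-\vartheta)^iV_i^-$ and $(1+\vartheta)^iV_i^+$, where $\vartheta=O^*(\theta^2)$.

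The identity $\mathcal R(V_1)-\mathcal R(V_2)=\Phi(V_1)(V_1-V_2)\Phi(V_2)'$ gives $\|V_i^+-V_i^-\|\le C\rho^i$. So these covariances and their merges are within
$$C\rho^i+O^*(\theta^2)\tag{A5}$$
of $V_i^+$.

**Step 2. Sizes.** Follow any sequence of consecutive histories for $j\le N$ dates. By (A5), the matrices $\Phi$ used along it differ from those of an exact recursion by errors $\epsilon_i$ with bounded sum. Expanding their product bounds its norm by
$$K\rho^j\prod_i(1+K\epsilon_i/\rho)\le C\rho^j.$$
Splitting longer products into blocks of length $N$ gives the bound $C\rho^{j/2}$ for all $j$. Unrolling (A2) and (A3), with the merging weights as averaging weights, now yields
$$|a_z|\le C\zeta_u,\qquad\|X\|=O^*(\sqrt\varepsilon)\tag{A6}$$
at every date $u\le t$. Regularity gives $\zeta_u\le CM$.

**Step 3. Transitory means.** In (A2), for members of $\mathcal C_i$, evaluate $\Phi$ and $\mathcal K$ at $V_{i-1}^+$ instead of $\hat V$. By (A5) and (A6), the total error is at most $C\rho^i\zeta_{u+i}+O^*(\sqrt\varepsilon)$. The remaining affine map is common to the class, and averaging does not enlarge a convex hull. So the values of $a_z$ in $\mathcal C_j$ have diameter at most
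$$C\rho^j\zeta_u+C\sum_{i=1}^j\rho^{j-i}\big(\rho^i\zeta_{u+i}+O^*(\sqrt\varepsilon)\big)\le C\rho^{j/2}\zeta_{u+j}+O^*(\sqrt\varepsilon).\tag{A7}$$

**Step 4. The persistent block.** By (A5)–(A7), $\log\Lambda_{u+j}$ varies over $\mathcal C_j$ by at most $C\rho^{j/2}\zeta_{u+j}^2+O^*(\sqrt\varepsilon)$. Histories that share their last $N$ regimes are identical.

Let $L\le t'\le t$. Regularity gives $\sum_{t'-L<u\le t'}\zeta_u^2\le CL$. By averaging, some $u\in[t'-L,t'-N]$ satisfies $\sum_{j=1}^N\rho^{j/2}\zeta_{u+j}^2\le C$. In (1), changing the regimes up to this date $u$ changes the product of all later factors by at most a constant factor. Since $k_{t'}$ involves only regimes after $u$, the rows of $W_{t'-1}\cdots W_{t'-L}$ agree within a constant factor. This matrix therefore shrinks diameters by a fixed fraction.

By (A4) and (A6), the increments accumulated over $L$ dates are $O^*(\sqrt\varepsilon)$ for $a_x$ and $O^*(\theta^2)$ for $U$. The same bounds follow for their diameters over all components.

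**Step 5. Closing the induction.** Apply the argument of Step 3 to (A3), using Step 4 to replace $\hat U$ by a common value. The values of $X$ in $\mathcal C_j$ then have diameter $O^*(\rho^{j/2}\sqrt\varepsilon+\theta^2)$.

Components that are merged together share their last $N-1$ regimes. They coincide if $t\le N-1$. Otherwise take $j=N-1$ above. Their means differ by $O^*(\sqrt\varepsilon)$ and their covariances by $O^*(\theta^2)$. Choose $\kappa$ larger than all the hidden powers of $M$. These bounds, (A1) and (A6) then give the induction hypothesis at date $t$, and prove (ii) and (iii).

It remains to bound the covariances below. A bound $P\succeq\operatorname{diag}(pI,0)$ means $\operatorname{Var}(x\mid z)\succeq pI$, and merging preserves it. Conditioning also on $z_{u-1}$ and $\nu_u$ reduces the Kalman step to that of Lemma 2(i), and can only lower the covariance. Hence $U\succeq I/C$. Since $V\succeq I/K$ and $X=o(1)$, (i) follows. ∎

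To finish the proof of Theorem 2, let $\tau$ be the first date that is irregular or has $b_t>M^2$. Define $D_t$, $J_t$, $m_t$ and $\mathcal S$ as before, for the full state $\alpha_t$. For $t<\tau$, Lemmas 1 and 5 and the argument for (7) give
$$m_t^+\le O^*(\varepsilon^{3/2})\sqrt{J_t}.$$

Lemma 3 still holds with $\gamma_t=0$. In case (a), the kernel is equivalent to observing $(\sqrt\varepsilon Zx,Tx,Fz)$ with noise covariance $\operatorname{diag}(H,\varepsilon\Sigma,\Omega)$. The proof of Lemma 3 then gives $\gamma_t=\varepsilon/(CM^4)$ before $\tau$. Step 2 of Section 3.4 yields $\mathcal S=O^*(n\varepsilon^2)$ in both cases.

If $\tau$ is a regular date, then $b_\tau>M^2$. The proof of Lemma 4, applied to the $x$-marginals with Lemma 5(ii), gives $D_\tau>1/8$. Thus $\mathbb P(\tau<n)\le Cn\varepsilon^2+8\mathcal S$, and Step 3 of Section 3.4 completes the proof. ∎
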